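\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\rev}{\textup{\textsc{Rev}}}
\newcommand{\bvcg}{\textup{BVCG}}
\newcommand{\opt}{\textup{OPT}^{\textup{\textsc{Copies}}}}
\newcommand{\price}{\textup{\textsc{Price}}}
\newcommand{\surplus}{\textup{\textsc{Surplus}}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{A Direct Approach to Simple Auctions\\
for Many Unit-Demand or Additive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai, Devanur, and
Weinberg~\cite{CDW16} that posted prices (for unit-demand bidders), and the
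better of separate sales and VCG with entry fees (for additive bidders),
approximate the optimal Bayesian Incentive Compatible revenue when item values
are independent. The proof uses no duality, virtual values, ironing, gross
substitutes, or core-tail decomposition. It applies one revenue bound to two
choices of reference prices, and finishes with an exchange argument in the
unit-demand case and a comparison of two independent samples in the additive
case. The approximation ratios also improve, from $24$ to $18$ and from $8$ to
$5.5$.
\end{abstract}

\section{Introduction}

Two lines of work show that a seller facing bidders with independent item
values loses only a constant factor by running a simple auction. The first,
begun by Chawla, Hartline, and Kleinberg~\cite{CHK07}, shows that posted prices
suffice for unit-demand bidders~\cite{CHMS10,CMS10,KW12}. The second, begun by
Hart and Nisan~\cite{HN12}, shows that for additive bidders it suffices to
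choose between selling separately and the VCG auction with entry
fees~\cite{LY13,BILW14,Yao15}. Cai, Devanur, and Weinberg~\cite{CDW16} derived
both results from a single duality framework. The contribution of this paper is
a direct and much shorter proof of their guarantees.

\subsection{Simple vs.\ Optimal Auctions for Many Bidders}

Write $\rev$ for the optimal revenue, $\opt$ for the optimal revenue when each
bidder is split into one single-dimensional bidder per item, and $\bvcg$ for the
revenue of VCG with the best entry fees. The main theorems of~\cite{CDW16} are
\[
\rev\le 4\,\opt \quad\text{(unit-demand)},\qquad
\rev\le 6\,\opt+2\,\bvcg \quad\text{(additive)}.
\]
Their proof builds a flow on each bidder's type space, irons it, and averages it
over the other bidders' types. The resulting bound is split into four terms. One
of them is handled through the submodularity of welfare for gross
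substitutes~\cite{GS99}. For additive bidders, another is split again into a
core and a tail.

We prove both inequalities in the same generality, with $3$ in place of $4$ and
$7/2$ in place of $6$. There are three steps.
\begin{enumerate}
\item \emph{A benchmark.} Reference prices determine a favorite item for each
bidder. Any mechanism, restricted to favorite items, becomes a mechanism for the
split bidders. What remains to be bounded is the value of the other items, which
consists of a part below the prices and a surplus above them.
\item \emph{Unit-demand bidders.} We price each item at the revenue that the
optimal auction for the split bidders earns on it from a bidder's competitors.
The part below the prices is then at most $\opt$ by definition. So is the
surplus, because otherwise that auction could be improved.
\item \emph{Additive bidders.} We use the VCG prices of an independent profile.
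The smaller of two independent samples of a value has mean at most twice its
monopoly revenue. This fact bounds the part below the prices directly, and it
bounds the surplus after a symmetrization.
\end{enumerate}
The second step accounts for the largest saving: it avoids any analysis of VCG
prices in matching markets.

\subsection{Related Work}

\subsubsection{Related Techniques}
The closest work is~\cite{CDW16}. From it we take the plan of separating
favorite from non-favorite items, which for one bidder goes back to Chawla,
Malec, and Sivan~\cite{CMS10}. For additive bidders we also take its VCG prices
and its use of Ronen's auction~\cite{Ron01}. Cai and Zhao~\cite{CZ17} define
favorite items by fixed thresholds, as we do for unit-demand bidders. Our
benchmark is a primal version of the benchmarks in these papers. Its proof fixes
all coordinates but one and refunds their value, an idea of Hart and
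Nisan~\cite{HN12}.

Pricing items by their expected contribution to an optimal solution is familiar
from welfare maximization~\cite{FGL15}. Setting an entry fee from a sample
appears in~\cite{GK16}. Symmetrization by random signs is classical, and the
second moment estimate at the end of Lemma~\ref{lem:sum} is the one used
in~\cite{BILW14,CDW16}. The steps we believe to be new are the exchange argument
of Lemma~\ref{lem:exchange}, the one-step treatment in
Lemma~\ref{lem:price} of the terms called \textsc{Under} and \textsc{Over}
in~\cite{CDW16}, and the proof of Lemma~\ref{lem:sum} without a fixed cutoff.

\subsubsection{Approximation for a Single Bidder}
For one additive bidder, the ratio $6$ of~\cite{BILW14} was lowered to $5.2$
in~\cite{MS21}, and recently to $3.52$ by Cai et al.~\cite{C26}, to $1+\pi^2/6$
by Huang~\cite{Hua26}, and to $2.5$ by Giannakopoulos and Hahn~\cite{GH26}. The
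first of these recent papers bounds the same quantity as our
Lemma~\ref{lem:sum}, using truncated values. Huang also avoids duality and the
core-tail decomposition, and compares revenue with the smaller of two
independent bundle values, as we do. His argument replaces one coordinate at a
time in a function derived from the bidder's menu, whereas we bound a quantity
that does not involve the mechanism. For one unit-demand bidder, Jin and
Lu~\cite{JL24} obtain ratio $3$. These results concern a single bidder, and we
claim no improvement in that case.

\runin{Organization.} Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:benchmark} proves the benchmark. Section~\ref{sec:single}
treats one additive bidder. Section~\ref{sec:multi} proves the two main
theorems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Optimal Auction Design.} There are $n$ bidders and $m$ items.
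Bidder $i$ has value $t_{ij}\ge0$ for item $j$, and all $nm$ values are
independent. As in~\cite{CDW16}, each $t_{ij}$ has a finite support $T_{ij}$. We
write $D_i$ for the distribution of $t_i=(t_{i1},\dots,t_{im})$ and $D$ for that
of the profile $t$. An allocation is a set of pairs $(i,j)$. For additive bidders
it is feasible if no item appears twice, and for unit-demand bidders it is
feasible if it is a matching. In both cases subsets of feasible allocations are
feasible. Throughout, a maximum over an empty set is $0$.

\runin{Reduced Forms.} For a possibly randomized mechanism $M$, let $x_{ij}(t)$
be the probability that bidder $i$ gets item $j$ on reports $t$, and let
$\pi_{ij}(t_i)=\E_{t_{-i}}[x_{ij}(t)]$. Let $p_i(t_i)$ be her expected payment
and $u_i(t_i)=t_i\cdot\pi_i(t_i)-p_i(t_i)$ her expected utility. We call $M$
\emph{truthful} if it is Bayesian Incentive Compatible and Bayesian Individually
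Rational, that is, if for all $i$, $t_i$, and $t_i'$,
\begin{equation}\label{eq:bic}
u_i(t_i)\ge u_i(t_i')+(t_i-t_i')\cdot\pi_i(t_i')
\qquad\text{and}\qquad u_i(t_i)\ge0 .
\end{equation}
Its revenue is $\rev^M=\sum_i\E[p_i(t_i)]$, and $\rev$ is the largest revenue of
a truthful mechanism.

\runin{Single-Dimensional Copies.} The \emph{copies setting}~\cite{CHK07} has one
agent for each pair $(i,j)$. This copy has value $t_{ij}$ for being served, and
the served copies must form a feasible allocation. Let $\opt$ be the largest
revenue of a truthful mechanism for the copies. By Myerson's
theorem~\cite{Mye81} (see~\cite{Elk07} for finite supports), it is attained by
Myerson's auction, whose payments are nonnegative. For additive bidders, that
auction sells each item separately.

\runin{Simple Mechanisms.} For additive bidders, the VCG price of item $j$ for
bidder $i$ is $P_{ij}(t_{-i})=\max_{\ell\ne i}t_{\ell j}$. Her utility in the
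VCG auction is $\sum_j(t_{ij}-P_{ij}(t_{-i}))^+$, where $z^+=\max\{z,0\}$. In
\emph{VCG with entry fees}, she receives and pays for her VCG allocation only if
she also pays a fee $e_i(t_{-i})$, which she does whenever this utility is at
least the fee. The revenue under the best fees is $\bvcg$.

For unit-demand bidders, there is a sequential posted-price mechanism with
revenue at least $\opt/6$~\cite{CHMS10,KW12}. Like~\cite{CDW16}, we use this fact
only to convert a bound in terms of $\opt$ into an approximation ratio.

\runin{Monopoly Revenue.} For a nonnegative random variable $Z$ with finite
support, let $R(Z)=\max_{y>0}\,y\Pr[Z\ge y]$.

\section{Our Benchmark}\label{sec:benchmark}

This section applies to both kinds of bidders.

\begin{definition}[Favorite Item]
Fix reference prices $\beta_{ij}\ge0$. The \emph{surplus} of bidder $i$ for item
$j$ is $X_{ij}=(t_{ij}-\beta_{ij})^+$. Her \emph{favorite item} $j_i=j_i(t_i)$ is
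the smallest index $j$ that maximizes $X_{ij}$.
\end{definition}

\begin{lemma}[Benchmark]\label{lem:benchmark}
For every truthful mechanism $M$ and all reference prices $\beta$,
\[
\rev^M\le\opt
+\underbrace{\E\Big[\sum_{i,j}x_{ij}(t)\min\{t_{ij},\beta_{ij}\}\Big]}_{\price(\beta)}
+\underbrace{\E\Big[\sum_i\sum_{j\ne j_i}x_{ij}(t)\,X_{ij}\Big]}_{\surplus(\beta)} .
\]
\end{lemma}

\begin{proof}
We build a mechanism for the copies. It runs the allocation rule of $M$ on their
reports, and serves $(i,j)$ if $M$ gives $j$ to $i$ and $j=j_i$. This is
feasible.

To define the payment of $(i,j)$, fix the reports $t_{i,-j}$ of the other copies
of $i$, and write $u(s)$ and $\pi(s)$ for $u_i$ and $\pi_{ij}$ at the type
$(s,t_{i,-j})$. Raising the value of the favorite item keeps it the favorite. So
either $j$ is never the favorite, and the copy is never charged, or there is an
$a\in T_{ij}$ such that $j$ is the favorite exactly for reports $s\ge a$. In the
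latter case, charge $s\pi(s)-u(s)+u(a)$ for a report $s\ge a$, and nothing for a
lower report.

A copy with value $s$ gets utility $0$ by reporting below $a$. By
\eqref{eq:bic}, reporting $s'\ge a$ gives it
\[
(s-s')\pi(s')+u(s')-u(a)\le u(s)-u(a),
\]
with equality if $s'=s$. Also by \eqref{eq:bic}, $u$ is nondecreasing, so the
right side is nonnegative if $s\ge a$ and nonpositive if $s<a$. Reporting $s$ is
therefore optimal and gives nonnegative utility. This holds for every
$t_{i,-j}$, and the values are independent, so the mechanism is truthful.

Among the copies of $i$, only $(i,j_i)$ is charged. Since $u(a)\ge0$, it pays at
least
\[
t_{ij_i}\pi_{ij_i}(t_i)-u_i(t_i)=p_i(t_i)-\sum_{j\ne j_i}\pi_{ij}(t_i)\,t_{ij}.
\]
Summing over $i$ and taking expectations gives
$\opt\ge\rev^M-\E\big[\sum_i\sum_{j\ne j_i}x_{ij}(t)\,t_{ij}\big]$. The lemma
follows from $t_{ij}=\min\{t_{ij},\beta_{ij}\}+X_{ij}$.
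\end{proof}

\section{Warm Up: One Additive Bidder}\label{sec:single}

With one additive bidder we can take $\beta=0$. Then $\price$ vanishes, and
$\surplus$ is at most the expected sum of her values minus the largest one. We
bound this quantity by comparing two independent samples. Both lemmas below are
used again for many bidders. All random variables in their statements are
nonnegative with finite support.

\begin{lemma}\label{lem:min}
If $Z'$ is an independent copy of $Z$, then $\E[\min\{Z,Z'\}]\le2R(Z)$.
\end{lemma}

\begin{proof}
We have $\min\{Z,Z'\}\le Z'\,\I[Z\ge Z']+Z\,\I[Z'\ge Z]$. Each term is the
revenue from posting one sample as a price to the other, so it has mean at most
$R(Z)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $X_1,\dots,X_m$ be independent, with sum $S$ and maximum $H$. Then
\[
\E[S-H]\le2R(S)+\tfrac12\sum_jR(X_j).
\]
\end{lemma}

\begin{proof}
Take an independent copy $X'$ of $X$, with sum $S'$ and maximum $H'$, and put
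$\Delta_j=X_j-X_j'$. Let $k$ be the smallest index that maximizes $|\Delta_j|$,
and let $d=|\Delta_k|$. Since $S+S'=2\min\{S,S'\}+|S-S'|$ and $H+H'\ge d$,
\[
2\,\E[S-H]\le2\,\E[\min\{S,S'\}]+\E\big[|S-S'|-d\big].
\]
By Lemma~\ref{lem:min}, it suffices to bound the last term by $\sum_jR(X_j)$.

Condition on $|\Delta_1|,\dots,|\Delta_m|$. This fixes $k$ and $d$ and leaves
the signs independent and uniform. Write $S-S'=\Delta_k+W$. Averaging over the
sign of $\Delta_k$ turns $|\Delta_k+W|$ into $\max\{d,|W|\}$. This is at most
$d+W^2/(4d)$, because $(|W|-2d)^2\ge0$ (we read $0/0$ as $0$). Averaging over
the other signs turns $W^2$ into $\sum_{j\ne k}\Delta_j^2$. Now let
$d_j=\max_{\ell\ne j}|\Delta_\ell|$. For $j\ne k$ we have
$|\Delta_j|\le d=d_j$, and so
\[
\E\big[|S-S'|-d\big]\le
\sum_j\E\bigg[\frac{\min\{|\Delta_j|,d_j\}^2}{4d_j}\bigg].
\]
For $y>0$ we have $\Pr[|\Delta_j|\ge y]\le2\Pr[X_j\ge y]\le2R(X_j)/y$. As $d_j$
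is independent of $\Delta_j$,
\[
\E\big[\min\{|\Delta_j|,d_j\}^2\,\big|\,d_j\big]
=\int_0^{d_j}2y\Pr[|\Delta_j|\ge y]\,\mathrm{d}y\le4d_jR(X_j).
\]
Hence the $j$th summand is at most $R(X_j)$.
\end{proof}

For one additive bidder, Lemmas~\ref{lem:benchmark} and~\ref{lem:sum} already
bound $\rev$ by $3/2$ times the revenue of selling separately plus twice the
revenue of selling the grand bundle.

\section{Multiple Bidders}\label{sec:multi}

We now prove the two main theorems.

\begin{theorem}\label{thm:unit}
For any number of unit-demand bidders, $\rev\le3\,\opt$.
\end{theorem}

\begin{theorem}\label{thm:additive}
For any number of additive bidders, $\rev\le\frac72\,\opt+2\,\bvcg$.
\end{theorem}

These imply the two inequalities of~\cite{CDW16}. By the facts in
Section~\ref{sec:prelim}, posted prices are then an $18$-approximation for
unit-demand bidders, and the better of selling separately and VCG with entry
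fees is a $5.5$-approximation for additive bidders.

Fix a truthful mechanism $M$. In each case we choose reference prices and bound
$\price$ and $\surplus$.

\runin{Analyzing $\price$ and $\surplus$ for Unit-demand Bidders:}
Let $A$ be Myerson's auction for the copies, and let $\rho_{ij}\ge0$ be the
expected payment of copy $(i,j)$ in $A$, so that $\sum_{i,j}\rho_{ij}=\opt$. We
use the reference prices
\[
\beta_{ij}=\sum_{\ell\ne i}\rho_{\ell j}.
\]
Each item is allocated at most once, and each bidder gets at most one item.
With $Y_i=\max_{j\ne j_i}X_{ij}$, these two constraints give
\begin{equation}\label{eq:unit}
\price(\beta)\le\sum_j\max_i\beta_{ij}\le\opt
\qquad\text{and}\qquad
\surplus(\beta)\le\sum_i\E[Y_i].
\end{equation}

The price $\beta_{ij}$ is what $A$ loses if item $j$ is withdrawn from the other
bidders. So the seller can afford to let the copies of $i$ compete for one item
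at these prices, and the competition earns her an extra $Y_i$. Since $A$ is
optimal, this cannot beat what $A$ already collects from those copies.

\begin{lemma}[Exchange]\label{lem:exchange}
For every bidder $i$, $\E[Y_i]\le\sum_j\rho_{ij}$.
\end{lemma}

\begin{proof}
Consider the following mechanism for the copies.
\begin{enumerate}
\item If $X_{ij_i}>0$, serve $(i,j_i)$ at price $\beta_{ij_i}+Y_i$, and call item
$j_i$ \emph{taken}.
\item Run $A$ on the reports, with $t_i$ replaced by a fresh sample from $D_i$.
Apply its allocation and payments to the copies $(\ell,j)$ with $\ell\ne i$ and
$j$ not taken.
\end{enumerate}
All remaining copies get nothing and pay nothing. The served copies form a
matching.

The mechanism is truthful. Copy $(i,j)$ faces the threshold
$\beta_{ij}+\max_{k\ne j}X_{ik}$, which does not depend on its report. It is
served above the threshold, is not served below it, and pays the threshold when
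served. For the other copies, condition on $t_i$. This determines the taken
item, while the input to $A$ still has distribution $D$. So each copy $(\ell,j)$
with $\ell\ne i$ is either excluded whatever it reports, or faces the same
reduced form as in $A$.

To compute the revenue, condition on $t_i$ again. If no item is taken, then
$Y_i=0$ and Step~2 earns $\opt-\sum_j\rho_{ij}$ in expectation. If $j_i$ is
taken, Step~2 earns $\beta_{ij_i}$ less than that, and Step~1 earns
$\beta_{ij_i}+Y_i$. The expected revenue is thus
$\opt-\sum_j\rho_{ij}+\E[Y_i]$, and it cannot exceed $\opt$.
\end{proof}

\runin{Analyzing $\price$ and $\surplus$ for Additive Bidders:}
Draw a second profile $v\sim D$, independent of $t$, and use the reference prices
\[
\beta_{ij}=P_{ij}(v_{-i})=\max_{\ell\ne i}v_{\ell j}.
\]

\begin{lemma}\label{lem:price}
$\E_v[\price(\beta)]\le2\,\opt$.
\end{lemma}

\begin{proof}
Let $V_j=\max_it_{ij}$ and $V_j'=\max_iv_{ij}$. Item $j$ is allocated at most
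once, so
\[
\sum_ix_{ij}(t)\min\{t_{ij},\beta_{ij}\}\le\min\{V_j,V_j'\}.
\]
By Lemma~\ref{lem:min}, the right side has mean at most $2R(V_j)$. Posting the
best single price for each item $j$, and serving the first copy that accepts it,
earns $\sum_jR(V_j)$. So this sum is at most $\opt$.
\end{proof}

\begin{lemma}\label{lem:surplus}
$\E_v[\surplus(\beta)]\le2\,\bvcg+\frac12\,\opt$.
\end{lemma}

\begin{proof}
For fixed $v_{-i}$, the surpluses $X_{i1},\dots,X_{im}$ are independent. Let
$b_i(v_{-i})=R(\sum_jX_{ij})$ and $r_{ij}(v_{-i})=R(X_{ij})$, where only $t_i$ is
random. Using $x_{ij}\le1$ and Lemma~\ref{lem:sum},
\[
\surplus(\beta)\le\sum_i\E_{t_i}\Big[\sum_jX_{ij}-\max_jX_{ij}\Big]
\le2\sum_ib_i(v_{-i})+\tfrac12\sum_{i,j}r_{ij}(v_{-i}).
\]
Take expectations over $v$. Each term on the right depends only on $v_{-i}$,
which has the same distribution as $t_{-i}$. So we may evaluate it at the real
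bids $t_{-i}$, with $X_{ij}=(t_{ij}-P_{ij}(t_{-i}))^+$.

Now $\sum_jX_{ij}$ is the utility of bidder $i$ in the VCG auction. Taking as her
entry fee the price that attains $b_i(t_{-i})$ shows that
$\sum_i\E[b_i(t_{-i})]\le\bvcg$.

Next, offer each copy $(i,j)$ the price $P_{ij}(t_{-i})+y$, where $y>0$ attains
$r_{ij}(t_{-i})$. The offer does not depend on the copy's own report. Only a
strictly highest bidder for $j$ can accept, so the allocation is feasible. Given
$t_{-i}$, the copy pays at least $y\Pr[X_{ij}\ge y]=r_{ij}(t_{-i})$ in
expectation. Hence $\sum_{i,j}\E[r_{ij}(t_{-i})]\le\opt$.
\end{proof}

It remains to add up the terms.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
By \eqref{eq:unit} and Lemma~\ref{lem:exchange}, $\price(\beta)\le\opt$ and
$\surplus(\beta)\le\sum_{i,j}\rho_{ij}=\opt$. Lemma~\ref{lem:benchmark} gives
$\rev^M\le3\,\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
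Apply Lemma~\ref{lem:benchmark} for each $v$ and average. By
Lemmas~\ref{lem:price} and~\ref{lem:surplus},
$\rev^M\le(1+2+\frac12)\,\opt+2\,\bvcg$.
\end{proof}

\section{Conclusion}

Both approximation theorems of~\cite{CDW16} follow from one elementary bound
once the reference prices are chosen to suit the bidders. The duality framework
of that paper has other consequences, such as its description of optimal
mechanisms as virtual welfare maximizers, which we do not address. We have not
tried to optimize the constants, and it would be interesting to know how close
the ratios for many bidders can come to the single-bidder ratios
of~\cite{GH26,JL24}.

\begin{thebibliography}{CHMS10}\small

\bibitem[BILW14]{BILW14} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M.
Weinberg. A simple and approximately optimal mechanism for an additive buyer.
In \emph{FOCS}, 2014.

\bibitem[C$^+$26]{C26} Cai et al. Preprint on revenue guarantees for selling
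separately and bundling, 2026. Cited as described in~\cite{GH26,Hua26}.

\bibitem[CDW16]{CDW16} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A
duality-based unified approach to Bayesian mechanism design. In \emph{STOC},
2016. Full version: arXiv:1812.01577.

\bibitem[CHK07]{CHK07} S.~Chawla, J.~D. Hartline, and R.~Kleinberg. Algorithmic
pricing via virtual valuations. In \emph{EC}, 2007.

\bibitem[CHMS10]{CHMS10} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC},
2010.

\bibitem[CMS10]{CMS10} S.~Chawla, D.~L. Malec, and B.~Sivan. The power of
randomness in Bayesian optimal mechanism design. In \emph{EC}, 2010.

\bibitem[CZ17]{CZ17} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive
buyers via duality. In \emph{STOC}, 2017.

\bibitem[Elk07]{Elk07} E.~Elkind. Designing and learning optimal finite support
auctions. In \emph{SODA}, 2007.

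\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial
auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[GH26]{GH26} Y.~Giannakopoulos and J.~Hahn. On the power of determinism
in multi-item auctions. arXiv:2609.35711, 2026.

\bibitem[GK16]{GK16} K.~Goldner and A.~R. Karlin. A prior-independent
revenue-maximizing auction for multiple additive bidders. In \emph{WINE}, 2016.

\bibitem[GS99]{GS99} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross
substitutes. \emph{Journal of Economic Theory}, 87(1), 1999.

\bibitem[HN12]{HN12} S.~Hart and N.~Nisan. Approximate revenue maximization with
multiple items. In \emph{EC}, 2012.

\bibitem[Hua26]{Hua26} Y.~Huang. A Bulow--Klemperer theorem for bundling and
improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.

\bibitem[JL24]{JL24} Y.~Jin and P.~Lu. Benchmark-tight approximation ratio of
simple mechanism for a unit-demand buyer. In \emph{FOCS}, 2024. Full version:
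arXiv:2606.10169.

\bibitem[KW12]{KW12} R.~Kleinberg and S.~M. Weinberg. Matroid prophet
inequalities. In \emph{STOC}, 2012.

\bibitem[LY13]{LY13} X.~Li and A.~C.-C. Yao. On revenue maximization for selling
multiple independently distributed items. \emph{PNAS}, 110(28), 2013.

\bibitem[MS21]{MS21} W.~Ma and D.~Simchi-Levi. Reaping the benefits of bundling
under high production costs. In \emph{AISTATS}, 2021.

\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics
of Operations Research}, 6(1), 1981.

\bibitem[Ron01]{Ron01} A.~Ronen. On approximating optimal auctions. In
\emph{EC}, 2001.

\bibitem[Yao15]{Yao15} A.~C.-C. Yao. An $n$-to-1 bidder reduction for multi-item
auctions and its applications. In \emph{SODA}, 2015.

\end{thebibliography}
\end{document}
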